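\documentclass[prd,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathcal{N}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Exact degeneracies and sensitivity limits of reactor and long-baseline neutrino experiments with general NSI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically what experiments such as DUNE, T2HK and JUNO can measure when all eight Non-Standard Interaction (NSI) parameters and all six oscillation parameters are free. For constant density we find every exact degeneracy of the $\nu_\mu\to\nu_e$ and $\nu_\mu\to\nu_\mu$ spectra. Besides the generalized mass ordering degeneracy there is exactly one further type, which changes only NSI phases, so there are two, four or six solutions. The octant of $\theta_{23}$ and $\sin\delta_{\rm CP}$ are always unique. Under a stated condition on the detector response, we then bound $\chi^2$ from above and below. If the Standard Model is true, twelve parameter combinations are measured with errors of order $\N^{-1/2}$ in the exposure $\N$. The other two are invisible at first order in every channel and at every baseline and energy, and the limits on flavor-changing NSI scale exactly as $\N^{-1/4}$. We give an explicit floor on these limits for any density profile. Finally, we show that a single density step generically removes the additional degeneracy and restores the $\N^{-1/2}$ law for all fourteen parameters.
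\end{abstract}

\maketitle

\section{Introduction}

Flavor oscillations in matter are sensitive to any interaction that contributes to coherent forward scattering \cite{Wolf}. Neutral-current Non-Standard Interactions (NSI) add a Hermitian matrix $\epsilon_{\alpha\beta}$ to the matter potential and raise the number of oscillation parameters from six to fourteen. It is therefore important to know which of them the coming experiments can separate, and how fast the errors fall as data accumulate.

Bakhti and Rajaee \cite{BR} simulated the combination of DUNE, T2HK and JUNO. They took the Standard Model (SM) as true, kept to the LMA solution, and allowed nonzero $\epsilon_{e\mu}$, $\epsilon_{e\tau}$ and $\epsilon_{ee}-\epsilon_{\mu\mu}$. They found that the combination determines the mass ordering, the octant of $\theta_{23}$ and $\delta_{\rm CP}$, and tightens the limits on these three couplings. Other forecasts are given in \cite{Coloma,dGK,LMW2}. The recent study \cite{CSV} adds solar neutrinos at DUNE and JUNO and analyzes an approximately flat direction in the $\epsilon_{ee}$--$\epsilon_{e\tau}$ plane. Fisher matrices for one complex coupling at a time are computed in \cite{YS}. These analyses are numerical and refer to chosen true points.

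One exact three-flavor degeneracy is well known. It is the generalized mass ordering degeneracy $H\to-H^*$ \cite{GMS,BF,CS}. Degeneracies at fixed energy were found perturbatively in \cite{KMU,LMW1}, where spectral information was identified as the way to resolve them. For two flavors, the probabilities are even in the phase of $\epsilon_{\mu\tau}$ \cite{KMP}. The work closest to ours is that of Liao, Marfatia and Whisnant \cite{LMW2}. They showed that the leading NSI terms in the appearance probability cancel when
\begin{equation}
|\epsilon_{e\tau}|=\cot\theta_{23}\,|\epsilon_{e\mu}|,\qquad
\phi_{e\mu}=\phi_{e\tau}=\pm90^\circ-\delta_{\rm CP}.
\label{LMW}
\end{equation}
Their derivation expands in $\theta_{13}$ and drops terms of order $\epsilon\,\Delta m^2_{21}$. To our knowledge, neither the complete set of exact degeneracies nor the scaling of the limits with exposure has been established.

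In this paper we settle both questions with all NSI parameters free and without assuming that the SM is true. Theorem~\ref{t1} lists all exact degeneracies at constant density. Theorem~\ref{t2} determines $\chi^2$ up to constant factors. It shows that Eq.~(\ref{LMW}) approximates one line in an exact null plane of the Fisher matrix, and that there are no other null directions. Theorem~\ref{t3} gives an explicit floor on the attainable limits, and Theorem~\ref{t4} shows how varying density changes the picture. We perform no simulation.

Section~II sets up the Hamiltonian and proves three lemmas. Section~III states our assumptions on the experiments and derives the results. Section~IV is a summary.

\section{Formalism}

In the flavor basis the Hamiltonian is
\begin{equation}
H=\frac{h}{2E},\qquad h=M+aW,\qquad a=2vE,\qquad v=\sqrt2\,G_FN_e,
\end{equation}
with $M=U\,\mathrm{diag}(m_1^2,m_2^2,m_3^2)\,U^\dagger$ and $W=\mathrm{diag}(1,0,0)+\epsilon$. As in \cite{BR}, the chemical composition is fixed, so $\epsilon$ is the same everywhere. Densities are taken as known. The probabilities are $P_{\alpha\beta}=|S_{\beta\alpha}|^2$, where $S$ is the evolution matrix. The antineutrino Hamiltonian is $-H(-E)^*$, so antineutrino probabilities follow from $E\to-E$.

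Traces are unobservable, and we subtract them from $M$ and $W$. We label the eigenvalues of $M$ in increasing order for either mass ordering, and write $\widetilde W=U^\dagger WU$. We call $p=(M,W)$ \emph{admissible} if it satisfies two conditions.
\begin{enumerate}
\item[(i)] The gaps $m_2^2-m_1^2$ and $m_3^2-m_2^2$ are nonzero and unequal. No entry of $U$ and no off-diagonal entry of $M$ vanishes.
\item[(ii)] The difference $w$ between the largest and smallest eigenvalues of $W$ obeys $w\int_0^L v\,dr<\pi$ on one chosen accelerator baseline, called the reference baseline.
\end{enumerate}
The measured oscillation parameters satisfy (i) for every $\delta_{\rm CP}$. Condition (ii) allows $w$ up to about $21$ if the reference baseline is T2HK, and about $4.4$ if it is DUNE. The SM has $w=1$.

Let $n=1,2,3$ stand for the index pairs $e\mu$, $\mu\tau$, $\tau e$. We fix the phases of the flavor states by taking $M_1$ and $M_3$ positive. The admissible points then form an open subset of $\mathbb R^{14}$. The generalized mass ordering transformation is
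\begin{equation}
p\to\hat p=(-M^*,-W^*),
\label{gmo}
\end{equation}
followed by the rephasing that restores our convention. It exchanges the two gaps and preserves all probabilities for every density profile. In the usual parametrization it keeps $\theta_{13}$ and $\theta_{23}$, and sends $\theta_{12}\to\pi/2-\theta_{12}$ and $\delta_{\rm CP}\to\pi-\delta_{\rm CP}$ \cite{CS}.

We describe the flavor-changing NSI by the rephasing-invariant ratios
\begin{equation}
z_1=\frac{\epsilon_{e\mu}}{M_{e\mu}},\qquad
z_2=\frac{\epsilon_{\mu\tau}}{M_{\mu\tau}},\qquad
z_3=\frac{\epsilon_{\tau e}}{M_{\tau e}},\qquad z_n=x_n+iy_n,
\end{equation}
so that $h_n=M_n(1+az_n)$. The rephasing invariants of $h$ are $J=(h_{ee},h_{\mu\mu},q_1,q_2,q_3,T)$, where
\begin{equation}
q_n=|M_n|^2\left(1+2ax_n+a^2|z_n|^2\right),\qquad
T=M_1M_2M_3\prod_{n=1}^3(1+az_n).
\label{inv}
\end{equation}
Thus $q_n=|h_n|^2$ and $T=h_1h_2h_3$. All components of $J$ are polynomials in $a$. We write $I(p)$ for the real vector of their coefficients, in fixed units. It does not depend on the experiment. The coefficients of $\im T$ are CP-odd invariants of the kind studied in \cite{EGM}.

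\begin{lemma}\label{l1}
At constant density every probability has the form $F(E,J)$, where $F$ is real analytic for $E\neq0$ and all $J\in\mathbb R^5\times\mathbb C$.
\end{lemma}

\begin{proof}
The Cayley--Hamilton theorem gives $h^3=\frac12(\mathrm{tr}\,h^2)h+\det h$. Hence $S=c_0+c_1h+c_2h^2$, where the $c_i$ are entire functions of $L/2E$, $\mathrm{tr}\,h^2$ and $\det h$. The last two quantities and the diagonal entries of $h^2$ are polynomials in $J$ and $T^*$. With $c=c_1-c_2h_{\tau\tau}$ we have $S_{e\mu}=c\,h_1+c_2h_2^*h_3^*$, and so
\[
|S_{e\mu}|^2=|c|^2q_1+|c_2|^2q_2q_3+2\re(c\,c_2^*\,T).
\]
The other off-diagonal entries are treated in the same way.
\end{proof}

To recover $J$ from the probabilities we use the spectral form of $S$, as in \cite{KTY}. For small $a$ the eigenvalues $\lambda_j(a)$ of $h$ are simple. They and their projectors $\Pi_j(a)$ are therefore analytic in $a$, and
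\begin{equation}
P_{\mu\beta}=\sum_{j,k}X_{\beta j}X_{\beta k}^*\,e^{-i(m_j^2-m_k^2)L/2E},\qquad
X_{\beta j}=(\Pi_j)_{\beta\mu}\,e^{-i\psi_j},
\label{spec}
\end{equation}
where $\psi_j=(\lambda_j-m_j^2)L/2E$. The function $\psi_j$ is analytic at $E=0$, with $\psi_j(0)=vL\widetilde W_{jj}$. By (i), $X_{\beta j}(0)\neq0$ and the six frequencies with $j\ne k$ are distinct and nonzero. The next lemma lets us read off their coefficients.

\begin{lemma}\label{l2}
Suppose $\sum_\omega f_\omega(E)e^{-i\omega/2E}=0$ for all small $E>0$. Here the sum runs over finitely many distinct real $\omega$, and each $f_\omega$ is meromorphic at $E=0$. Then every $f_\omega$ vanishes identically.
\end{lemma}

\begin{proof}
If not, divide by the lowest power of $E$ that occurs and put $t=1/2E$. Then $\sum_\omega c_\omega e^{-i\omega t}\to0$ as $t\to\infty$, with constants $c_\omega$ that are not all zero. This is impossible, because the mean over $t$ of its squared modulus is $\sum_\omega|c_\omega|^2$.
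\end{proof}

The last lemma shows that unitarity fixes both the mixing matrix in matter and the normalization of the two channels. A dot denotes a first-order variation.

\begin{lemma}\label{l3}
Let $V$ be a $3\times3$ unitary matrix with no zero entry, let $\psi_j$ be real, and put $X_{\beta j}=V_{\beta j}V_{\mu j}^*e^{-i\psi_j}$ for $\beta=e,\mu$.

(a) Suppose a second such set obeys $\kappa_\beta X'_{\beta j}X'^*_{\beta k}=X_{\beta j}X^*_{\beta k}$ for all $j\neq k$, with real $\kappa_\beta$. Then $\kappa_\beta=1$, the difference $\psi_j'-\psi_j$ is independent of $j$ modulo $2\pi$, and $V'$ equals $V$ up to phases of rows and columns.

(b) Suppose a variation obeys $\dot\kappa_\beta X_{\beta j}X^*_{\beta k}+\dot X_{\beta j}X^*_{\beta k}+X_{\beta j}\dot X^*_{\beta k}=0$ for all $j\ne k$, with real $\dot\kappa_\beta$. Then $\dot\kappa_\beta=0$, $\dot\psi_j$ is independent of $j$, and $\dot V$ is an infinitesimal rephasing of rows and columns.
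\end{lemma}

\begin{proof}
(a) The ratios $Z_{\beta j}=X'_{\beta j}/X_{\beta j}$ obey $\kappa_\beta Z_{\beta j}Z_{\beta k}^*=1$ for $j\neq k$. Fixing $k$ shows that the other two ratios are equal. Hence $Z_{\beta j}=Z_\beta$ for all $j$, and $\kappa_\beta|Z_\beta|^2=1$. Both sets satisfy the unitarity sum rules
\begin{equation}
\sum_j|X_{\mu j}|=1,\qquad \sum_j\frac{|X_{ej}|^2}{|X_{\mu j}|}=1.
\label{sum}
\end{equation}
These give $|Z_\mu|=|Z_e|=1$, so $\kappa_\beta=1$. Choose the column phases so that the $\mu$ rows are positive. Then $V'_{\mu j}=V_{\mu j}$, $e^{-i(\psi_j'-\psi_j)}=Z_\mu$ and $V'_{ej}=(Z_e/Z_\mu)V_{ej}$. Orthogonality fixes the $\tau$ row up to a phase.

(b) Now put $Z_{\beta j}=\dot X_{\beta j}/X_{\beta j}$, so that $\dot\kappa_\beta+Z_{\beta j}+Z^*_{\beta k}=0$. Again $Z_{\beta j}=Z_\beta$. The variation of Eq.~(\ref{sum}) gives $\re Z_\mu=\re Z_e=0$, so $\dot\kappa_\beta=0$. With the same column phases, $\dot V_{\mu j}=0$, $\dot\psi_j=iZ_\mu$ and $\dot V_{ej}=(Z_e-Z_\mu)V_{ej}$. The variation of the $\tau$ row is then orthogonal to the other two rows. It is therefore an imaginary multiple of the $\tau$ row.
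\end{proof}

\section{Details of the analysis and results}

We first describe the data. We consider any finite collection of reactor and accelerator experiments that count flavor-tagged charged-current events. The expected number in bin $i$ is
\begin{equation}
N_i(p,\kappa)=\N\left[\sum_c\int dE\,R_{ic}(E)\,\kappa_c(E)\,P_c(p;E)+B_i\right].
\label{rate}
\end{equation}
Here $\N$ is a common exposure factor and $c$ labels the neutrino and antineutrino channels. The response $R_{ic}\geq0$ contains flux, cross section and smearing, and is supported in a compact interval of positive energies. The background $B_i>0$ is known. The factors $\kappa_c$ describe errors in normalization and shape. They are polynomials of bounded degree, nonnegative on the energy range, and they vary without any prior in a compact set containing the true value $\kappa_c=1$.

For Asimov data at the true point $p_0$ we use
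\begin{equation}
\chi^2(p)=\min_\kappa\;4\sum_i\left(\sqrt{N_i(p,\kappa)}-\sqrt{N_i(p_0,1)}\right)^2 .
\label{chi}
\end{equation}
This agrees with the usual Gaussian and Poisson forms to leading order in the change of the rates. It also has an exact meaning: the overlap $\sum\sqrt{\mathrm{Prob}\cdot\mathrm{Prob}'}$ of the two Poisson distributions is $e^{-\chi^2/8}$. No test can therefore separate two points reliably when $\chi^2$ is small.

Our upper bounds on $\chi^2$ need nothing more. For the lower bounds we assume that the data contain a \emph{resolving pair}. By this we mean one $\nu_\mu\to\nu_e$ sample and one $\nu_\mu\to\nu_\mu$ sample on the same baseline, each with the following properties.
\begin{itemize}
\item It is obtained by binning a spectrum $\N[\mathcal R(\kappa P)+B]$ over a compact interval of reconstructed energy $E'$. Here $(\mathcal Rf)(E')=\int R(E',E)f(E)\,dE$, and $R$ and $B>0$ are continuous.
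\item $\mathcal Rf\not\equiv0$ for every nonzero analytic function $f$.
\end{itemize}
A positive flux with Gaussian smearing of fixed width in $E$, $\sqrt E$ or $\ln E$ has the second property. Indeed, a Gaussian convolution that vanishes on an interval vanishes everywhere by analyticity, and a Fourier transform then gives $f=0$.

We begin with the exact degeneracies. Suppose that for one flavor $\alpha$ and the other two flavors $\beta,\gamma$,
\begin{equation}
\frac{\epsilon_{\alpha\beta}}{M_{\alpha\beta}}=\frac{\epsilon_{\alpha\gamma}}{M_{\alpha\gamma}}=z,\qquad z\notin\mathbb R .
\label{mirror}
\end{equation}
Equivalently, two of the $z_n$ are nonreal and conjugate to each other. We call the point obtained by $z\to z^*$, with everything else fixed, a \emph{mirror partner}. The replacement multiplies $h_{\alpha\beta}$ and $h_{\alpha\gamma}$ by the phase $(1+az^*)/(1+az)$, so it is an energy-dependent rephasing of $\nu_\alpha$. It extends the two-flavor symmetry of \cite{KMP}, and is analogous to the flipping of zeros in phase retrieval \cite{Walther}.

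\begin{theorem}\label{t1}
Let $p_0$ and $p$ be admissible, and let the reference baseline have constant nonzero density. Suppose that on some energy interval
\[
\kappa_\beta(E)P_{\mu\beta}(p;E)=P_{\mu\beta}(p_0;E),\qquad\beta=e,\mu,
\]
with real polynomials $\kappa_\beta$. Then $\kappa_\beta\equiv1$, and $I(p_0)$ equals $I(p)$ or $I(\hat p)$. Moreover, $I(p)=I(p_0)$ if and only if $p$ is $p_0$ or a mirror partner of $p_0$. All these solutions give identical probabilities in every constant-density experiment.
\end{theorem}

\begin{proof}
By analyticity the equality holds for all $E>0$. Insert Eq.~(\ref{spec}) and apply Lemma~\ref{l2}. The two sets of nonzero frequencies must agree, so the two gaps of $p$ are those of $p_0$, in the same or the opposite order. In the second case replace $p$ by $\hat p$. The $m_j^2$ then agree, because their sum is zero.

Equating coefficients gives the hypothesis of Lemma~\ref{l3}(a) at every small $E$, with $V$ the mixing matrix in matter and primes referring to $p$. Hence $\kappa_\beta\equiv1$. Also, $(\psi'_j-\psi'_k)-(\psi_j-\psi_k)$ is a multiple of $2\pi$, and is constant by continuity. At $E=0$ its modulus is at most $(w+w')vL<2\pi$, so it vanishes. Since $h$ is traceless, the eigenvalues $\lambda_j(a)$ agree. The projectors agree up to a flavor rephasing, so the two matrices $h$ have the same $J$ for all small $a>0$. Thus $I(p)=I(p_0)$.

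Now suppose $I(p)=I(p_0)$. The constant terms of $J$ fix $M$, and the diagonal entries of $h$ fix those of $W$. By Eq.~(\ref{inv}), $q_n$ fixes $z_n$ up to conjugation, while $T$ fixes the unordered list $(z_1,z_2,z_3)$. The entries that change must therefore be nonreal and form a list that is invariant under conjugation. Such a list has even length. It is either empty or a conjugate pair, which is Eq.~(\ref{mirror}). Conversely, conjugating such a pair leaves Eq.~(\ref{inv}) unchanged. The last statement follows from Lemma~\ref{l1} and Eq.~(\ref{gmo}).
\end{proof}

Three numbers contain at most two nonreal conjugate pairs. Mirror partners are admissible, because $M+aW$, and hence $W$, keeps its spectrum. The number of solutions is therefore exactly two, four or six. It is two for a generic true point and for any flavor-diagonal one, including the SM. The fourfold case already occurs in the parameter space of \cite{BR}, with $\alpha=e$.

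Mirror partners share $M$, the diagonal NSI and all moduli $|\epsilon_{\alpha\beta}|$. Thus no admissible NSI can exactly imitate a different $\theta_{13}$, $\theta_{23}$ or $\sin\delta_{\rm CP}$. Once the LMA branch is chosen, the mass ordering and $\delta_{\rm CP}$ are unique as well.

We turn next to the precision. Let $K$ be a compact set of admissible points that is invariant under $p\to\hat p$ and has $p_0$ in its interior. Define
\[
d(p)=\min\left\{|I(p)-I(p_0)|,\;|I(\hat p)-I(p_0)|\right\}.
\]
We write $A\asymp A'$ if $cA'\le A\le CA'$, with positive constants that do not depend on $p\in K$ or on $\N$.

\begin{theorem}\label{t2}
Let each experiment have constant density, and let the data contain a resolving pair on the reference baseline. If the bins of this pair are narrower than a threshold that does not depend on $\N$, then
\begin{equation}
\chi^2(p)\asymp\N\,d(p)^2 .
\end{equation}
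\end{theorem}

\begin{proof}
For the upper bound set $\kappa=1$. Lemma~\ref{l1} gives $|P_c(p)-P_c(p_0)|\leq Cd(p)$. The bound then follows from $(\sqrt N-\sqrt{N^0})^2\le(N-N^0)^2/N^0$.

For the lower bound keep only the resolving pair, and suppose the claim is false. Then there are binnings with widths tending to zero, and points $(p_s,\kappa_s)$, such that
\[
u_s=d(p_s)+|\kappa_s-1|>0,\qquad \frac{\chi_s^2}{\N u_s^2}\to0 .
\]
Here $\chi_s^2$ is the sum in Eq.~(\ref{chi}) at $(p_s,\kappa_s)$, and $|\kappa_s-1|$ is the norm of the coefficients. Replacing $p_s$ by $\hat p_s$ where needed, we may assume $d(p_s)=|I(p_s)-I(p_0)|$. Passing to a subsequence, we may assume that $(p_s,\kappa_s)$ converges. We claim that a further subsequence of
\[
g_{s,\beta}=\frac{\kappa_{s,\beta}P_{\mu\beta}(p_s)-P_{\mu\beta}(p_0)}{u_s},\qquad\beta=e,\mu,
\]
converges uniformly to a nonzero analytic pair $g$. If $\lim u_s>0$, this follows from Theorem~\ref{t1}.

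If $u_s\to0$, we may assume that $(I(p_s)-I(p_0),\kappa_s-1)/u_s$ tends to a nonzero vector $(\dot I,\dot\kappa)$. Let $\dot J(a)$ be the polynomials with coefficients $\dot I$. By Lemma~\ref{l1},
\[
g_\beta=\dot\kappa_\beta P_{\mu\beta}+\partial_JF_\beta\cdot\dot J .
\]
Suppose that $g$ vanishes on the energy range, and hence for all $E>0$. Every $p_s$ obeys $|T|^2=q_1q_2q_3$. For small $a$, where $q_n\ne0$, this implies $2\re(\dot T/T)=\sum_n\dot q_n/q_n$. Consequently $\dot J(a)$ is the variation produced by a traceless Hermitian matrix $\dot h(a)$. Its diagonal is read from $\dot J$, and its other entries are
\begin{equation}
\dot h_n=h_n\left[\frac{\dot q_n}{2q_n}+\frac i3\,\im\frac{\dot T}{T}\right].
\end{equation}
This matrix need not be linear in $a$, but it is analytic at $a=0$. Equation~(\ref{spec}) therefore applies to $h+t\dot h$, with $m_j^2$ its eigenvalues at $a=0$. Differentiate at $t=0$ and use Lemma~\ref{l2}. For $j\neq k$ we obtain
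\begin{equation}
\dot\kappa_\beta+\frac{\dot X_{\beta j}}{X_{\beta j}}+\frac{\dot X^*_{\beta k}}{X^*_{\beta k}}
-\frac{iL}{2E}\,\frac{d}{dt}(m_j^2-m_k^2)=0 .
\end{equation}
Only the last term can have a pole at $E=0$, so it vanishes. Lemma~\ref{l3}(b) and tracelessness then give $\dot\kappa=0$, $\dot\lambda_j=0$ and $\dot\Pi_j=i[D,\Pi_j]$, with $D(a)$ real and diagonal. Hence $\dot h=i[D,h]$, and $\dot J(a)=0$ for all small $a>0$. This contradicts $(\dot I,\dot\kappa)\neq0$ and proves the claim.

Finally, $4(\sqrt N-\sqrt{N^0})^2\geq(N-N^0)^2/\max(N,N^0)$, and each expected count is at most a constant times $\N$ times the bin width. As the widths tend to zero, we find
\[
\liminf_s\frac{\chi^2_s}{\N u_s^2}\geq c\sum_\beta\int(\mathcal R_\beta g_\beta)^2\,dE'>0,
\]
which is a contradiction.
\end{proof}

To read off the sensitivities, let $\xi$ denote the following twelve quantities: the six parameters of $M$, the two diagonal NSI differences, $x_1$, $x_2$, $x_3$, and $y_1+y_2+y_3$. By Eq.~(\ref{inv}), $\xi$ and the three $y_n^2$ are smooth functions of $I$. For \emph{every} admissible true point they are therefore determined to within $O(\N^{-1/2})$, up to Eq.~(\ref{gmo}). This includes all the standard parameters and $\epsilon_{ee}-\epsilon_{\mu\mu}$.

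Conversely, each component of $I$ is a smooth function of $\xi$ plus terms at least quadratic in the $z_n$. If the true NSI vanish or are flavor diagonal, Theorem~\ref{t2} thus becomes
\begin{equation}
\chi^2\asymp\N\,\min_{p,\,\hat p}\left(|\xi-\xi_0|^2+y_1^4+y_2^4+y_3^4\right).
\label{main}
\end{equation}
On the plane $\xi=\xi_0$, $\chi^2$ is purely quartic. The flavor-changing part of the NSI on this plane is
\begin{equation}
\epsilon_{\alpha\beta}=i\,(D_\alpha-D_\beta)\,M_{\alpha\beta},\qquad D_\alpha\in\mathbb R .
\label{blind}
\end{equation}
At any fixed threshold in $\chi^2$, the limits on $|\epsilon_{e\mu}|$, $|\epsilon_{e\tau}|$ and $|\epsilon_{\mu\tau}|$ are therefore of exact order $\N^{-1/4}$ for large $\N$. No additional constant-density experiment changes this exponent. Exact knowledge of the standard parameters does not change it either, since $M$ is constant on the plane.

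The line $D_\mu=D_\tau$ has $\epsilon_{\mu\tau}=0$, so the same law governs the limits on $|\epsilon_{e\mu}|$ and $|\epsilon_{e\tau}|$ in the parameter space of \cite{BR}. For $\Delta m^2_{21}\to0$, and in the standard phase convention, this line reduces to Eq.~(\ref{LMW}). A fit with one coupling at a time misses the effect, because its single $y_n$ equals $y_1+y_2+y_3$.

Theorem~\ref{t2} also gives the null directions of the Fisher matrix at any true point. They are the variations with $\dot I=0$. By Eq.~(\ref{inv}), only the $y_n$ can vary, and they must satisfy
\[
y_n\dot y_n=0,\qquad\sum_n\frac{\dot y_n}{1+az_n}\equiv0 .
\]
The functions $1/(1+az)$ with distinct $z$ are linearly independent. The rank is thus $12$ if all three $z_n$ are real and equal, $13$ if exactly two are real and equal, and $14$ otherwise. In particular, the $\epsilon_{ee}$--$\epsilon_{e\tau}$ valley of \cite{Coloma,CSV} has nonzero curvature at the SM point, however shallow it is in practice.

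The constants in Theorem~\ref{t2} are not explicit. We now give an explicit upper bound, which also allows the density to vary. For a flavor $\alpha$ with projector $Q_\alpha$, consider the NSI matrix
\begin{equation}
\epsilon=ib\,[Q_\alpha,M],\qquad
\Lambda_\alpha^2=\sum_{\beta\ne\alpha}|M_{\alpha\beta}|^2,\qquad
\varepsilon=|b|\Lambda_\alpha,
\label{line}
\end{equation}
with $b$ real. Its size is $\varepsilon=(\sum_{\beta\neq\alpha}|\epsilon_{\alpha\beta}|^2)^{1/2}$.

For each experiment, let $\bar v$ be the mean potential and let $\sigma=\int|v-\bar v|\,dr/(\bar vL)$. For each beam component $\gamma$, neutrino or antineutrino, put $\eta_\gamma(E)=\N\max_\beta\sum_iR_{i,\gamma\to\beta}(E)$. Define
\[
N_*=\sum_\gamma\int\eta_\gamma\,dE,\qquad
E_{\rm rms}^2=\frac1{N_*}\sum_\gamma\int E^2\eta_\gamma\,dE .
\]
Thus $N_*$ is the number of events if every neutrino arrived in the most efficiently detected flavor. It is roughly the number of events without oscillations.

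\begin{theorem}\label{t3}
Let the SM be true, and let the test point have the true $M$ and the NSI of Eq.~(\ref{line}). For any density profiles, responses and binning,
\begin{equation}
\chi^2\le4\sum_{\rm experiments}N_*\,(\bar vL)^2
\left(\frac{\bar vE_{\rm rms}}{\Lambda_\alpha}\,\varepsilon^2+\sigma\varepsilon\right)^2 .
\label{floor}
\end{equation}
\end{theorem}

\begin{proof}
For two Hermitian Hamiltonians, Duhamel's formula gives $\|S-S'\|\le\int\|H-H'\|\,dr$ in operator norm. First replace $v(r)$ by $\bar v$ in the NSI term only. Since $\|\epsilon\|=\varepsilon$, this changes $S$ by at most $\sigma\bar vL\varepsilon$.

The off-diagonal entries in row $\alpha$ are now $M_{\alpha\beta}(1+i\bar ab)/2E$, with $\bar a=2\bar vE$. A position-independent rephasing of $\nu_\alpha$ turns $1+i\bar ab$ into $\sqrt{1+\bar a^2b^2}$ and changes no $|S_{\beta\gamma}|$. The resulting Hamiltonian differs in norm from the SM one by
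\[
\frac{\Lambda_\alpha}{2E}\left(\sqrt{1+\bar a^2b^2}-1\right)\le\frac{\bar v^2E\varepsilon^2}{\Lambda_\alpha}.
\]
The same estimates hold for antineutrinos. For every beam component, therefore,
\[
\sum_\beta\left(\sqrt{P_{\gamma\beta}}-\sqrt{P^0_{\gamma\beta}}\right)^2\le\Delta(E)^2,\qquad
\Delta(E)=\bar vL\left(\frac{\bar vE\varepsilon^2}{\Lambda_\alpha}+\sigma\varepsilon\right).
\]

Set $\kappa=1$. By Eq.~(\ref{rate}), $\sqrt{N_i}$ is a weighted $L^2$ norm of the functions $\sqrt{P_c}$ together with a fixed background component. The triangle inequality gives
\[
\left(\sqrt{N_i}-\sqrt{N_i^0}\right)^2\le\N\sum_c\int R_{ic}\left(\sqrt{P_c}-\sqrt{P_c^0}\right)^2dE .
\]
Summing over bins, each experiment contributes at most $4\sum_\gamma\int\eta_\gamma\Delta^2\,dE$ to $\chi^2$. Minkowski's inequality then gives Eq.~(\ref{floor}).
\end{proof}

For $\alpha=e$ the scale is $\Lambda_e^2=\sum_{j<k}|U_{ej}U_{ek}|^2(\Delta m^2_{jk})^2$, which involves only quantities measured at reactors. Numerically, $\Lambda_e\simeq3.7\times10^{-4}\,{\rm eV}^2$. Table~\ref{tab} evaluates Eq.~(\ref{floor}) for round illustrative inputs, using $a=7.63\times10^{-5}\,{\rm eV^2}\,(\rho/{\rm g\,cm^{-3}})(E/{\rm GeV})$.

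\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & $L$ (km) & $\rho$ (g/cm$^3$) & $E_{\rm rms}$ & $N_*$ & $\bar vL$ & bound on $\chi^2/\varepsilon^4$\\ \hline
DUNE & 1300 & 2.85 & 4 GeV & $5\times10^4$ & 0.72 & $1.4\times10^5$\\
T2HK & 295 & 2.6 & 1 GeV & $2\times10^5$ & 0.15 & $1.3\times10^3$\\
JUNO & 52.5 & 2.6 & 5 MeV & $10^6$ & 0.026 & $5\times10^{-3}$
\end{tabular}
\end{ruledtabular}
\caption{Contributions to Eq.~(\ref{floor}) for $\alpha=e$ and $\sigma=0$. The values of $N_*$ and $E_{\rm rms}$ are assumed, not simulated.\label{tab}}
\end{table}

With these inputs the three experiments together give $\chi^2<1.5\times10^5\,\varepsilon^4$. This stays below the nominal 90\% threshold of $2.71$ up to $\varepsilon=0.065$. At that point $|\epsilon_{e\mu}|\simeq s_{23}\varepsilon$ and $|\epsilon_{e\tau}|\simeq c_{23}\varepsilon$ are both about $0.04$--$0.05$. If each baseline has density variations with $\sigma=5\%$, the corresponding value is $\varepsilon\simeq0.045$. These floors hold even with no systematic errors and with all standard parameters known exactly.

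Finally, we ask what varying density achieves in principle. The rephasing behind Eqs.~(\ref{mirror}) and (\ref{blind}) depends on $a$, so it cannot be the same on both sides of a density step. The next result shows that one step is enough to determine all the parameters.

\begin{theorem}\label{t4}
Let the data contain a resolving pair on a baseline made of finitely many uniform layers, not all of equal density. Assume either that this is the reference baseline, or that the data also contain a resolving pair on a constant-density reference baseline. Let the true ratio $(m_2^2-m_1^2)/(m_3^2-m_1^2)$ lie outside a finite set fixed by the layer thicknesses. Then, for sufficiently narrow bins,
\begin{equation}
\chi^2(p)\asymp\N\min\left\{|p-p_0|^2,\;|\hat p-p_0|^2\right\}.
\end{equation}
\end{theorem}

\begin{proof}
The upper bound follows from smoothness in $p$ and Eq.~(\ref{gmo}). For the lower bound we repeat the compactness argument of Theorem~\ref{t2}, with $p$ in place of $I$. That argument needs two facts about the channels of the resolving pairs:
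\begin{enumerate}
\item[(A)] If $\kappa P(p)\equiv P(p_0)$, then $\kappa=1$ and $p_0$ equals $p$ or $\hat p$.
\item[(B)] If $\dot\kappa P+\dot P\equiv0$ at $p_0$, then $\dot p=0$ and $\dot\kappa=0$.
\end{enumerate}

Insert the spectral decomposition in each layer. Then $S$ is a sum over paths, where a path assigns a label $j$ to each layer. For $j\ne k$, first-order perturbation theory gives
\begin{equation}
\left[\Pi_j(a')\Pi_k(a)\right]_{\beta\mu}
=(a'-a)\,\frac{U_{\beta j}\widetilde W_{jk}U^*_{\mu k}}{m_j^2-m_k^2}+O(E^2).
\label{jump}
\end{equation}
Each change of label thus costs a factor of $E$. We obtain $P_{\mu\beta}=\sum_\omega f_{\beta\omega}(E)e^{-i\omega/2E}$, with $f_{\beta\omega}$ analytic at $E=0$ and
\[
\omega=\sum_j(\ell_j-\ell_j')\,m_j^2 .
\]
Here $\ell_j$ and $\ell_j'$ are the lengths that the paths in $S$ and $S^*$ spend with label $j$. There are finitely many such linear forms, and the coefficients of each sum to zero. Two different forms therefore take the same value for at most one value of the mass ratio. We exclude these values.

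To prove (A), apply Lemma~\ref{l2} and first set $E=0$ in the coefficients. Only paths of constant label survive. They give the coefficients of Eq.~(\ref{spec}) with $X_{\beta j}=U_{\beta j}U_{\mu j}^*e^{-i\psi_j}$ and $\psi_j=\widetilde W_{jj}\int v\,dr$. As in Theorem~\ref{t1}, after replacing $p$ by $\hat p$ if necessary, Lemma~\ref{l3}(a) shows that $\kappa_\beta(0)=1$ and that the matrices $M$ agree. If this is the reference baseline, (ii) shows that the $\widetilde W_{jj}$ agree. Otherwise they agree by Theorem~\ref{t1}, because $I$ determines $\widetilde W_{jj}=d\lambda_j/da|_{a=0}$.

Now take an interface at $0<r<L$ where the potential jumps by $\Delta v\neq0$. For distinct $j,k,l$ consider
\[
\omega=(L-r)\,m_j^2+r\,m_k^2-L\,m_l^2 .
\]
The path in $S^*$ must have the constant label $l$. The path in $S$ must spend length $r$ in $k$ and length $L-r$ in $j$. With a single change of label, it passes either from $k$ to $j$ at $r$, or from $j$ to $k$ at $L-r$. By Eq.~(\ref{jump}),
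\begin{equation}
f_{\beta\omega}=E\,X^*_{\beta l}\left(U_{\beta j}\,\zeta+U_{\beta k}\,\zeta'\right)+O(E^2),\qquad
\zeta=\frac{2\Delta v\,\widetilde W_{jk}U^*_{\mu k}\,e^{-i\varphi}}{m_j^2-m_k^2},
\label{sys}
\end{equation}
where $\varphi=\widetilde W_{kk}\int_0^rv+\widetilde W_{jj}\int_r^Lv$. The number $\zeta'$ comes from the second path. It does not depend on $\beta$, and it is zero if there is no interface at $L-r$.

Since $\kappa_\beta(0)=1$, the coefficient of $E$ in Eq.~(\ref{sys}) is the same for $p$ and $p_0$. The two channels give two linear equations for $\zeta$ and $\zeta'$, and
\[
|U_{ej}U_{\mu k}-U_{ek}U_{\mu j}|=|U_{\tau l}|\neq0 .
\]
Hence $\zeta$ is determined, and with it $\widetilde W_{jk}$. This holds for all $j\ne k$, so $p=p_0$ and then $\kappa=1$.

To prove (B), differentiate the same expansion. Lemma~\ref{l2} gives $\dot\kappa_\beta f_{\beta\omega}+\dot f_{\beta\omega}-i\dot\omega f_{\beta\omega}/2E=0$ for each form $\omega$. For $\omega=(m_j^2-m_k^2)L$ the pole at $E=0$ must vanish, so the masses do not vary and every $\dot\omega$ is zero. At $E=0$, Lemma~\ref{l3}(b) shows that $\dot\kappa_\beta(0)=0$, that $\dot M=0$ in our phase convention, and that the $\widetilde W_{jj}$ do not vary. Equation~(\ref{sys}) then gives $U_{\beta j}\dot\zeta+U_{\beta k}\dot\zeta'=0$ for both channels. Hence $\dot\zeta=0$, so the $\widetilde W_{jk}$ do not vary either. Thus $\dot p=0$, and then $\dot\kappa=0$.
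\end{proof}

Real baselines are not exactly uniform, so the quartic law is not expected to persist to arbitrarily small couplings. Equation~(\ref{floor}) limits the gain: the Fisher information along Eq.~(\ref{line}) is at most $4\sum N_*(\bar vL\sigma)^2$, which is small in the crust. Theorem~\ref{t4} points to neutrinos that cross the core--mantle boundary as a better probe. A forecast for them would have to include mixed atmospheric fluxes, angular resolution and the composition of the core, which we have not done.

\section{Summary}

We have studied reactor and long-baseline experiments with all fourteen oscillation and NSI parameters free. Reference~\cite{BR} found numerically, for three couplings and SM data, that the standard parameters remain measurable. We have proved that they are identifiable for all eight couplings and every admissible true point, up to the generalized mass ordering transformation. Under our assumption on the detector response, their errors fall as $\N^{-1/2}$, even with free polynomial distortions of the spectra. At constant density the only other exact degeneracy is the mirror transformation of Eq.~(\ref{mirror}).

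If the SM is true, $\chi^2$ at constant density is given by Eq.~(\ref{main}) up to constant factors. The Fisher matrix has rank twelve, and the limits on flavor-changing NSI fall only as $\N^{-1/4}$. Equation~(\ref{floor}) gives an explicit floor for any density profile, against which numerical forecasts can be checked. A density step generically removes both the mirror solutions and the null plane.

Our lower bounds on $\chi^2$ fix exponents but not constants. The constants may be very small, so approximate degeneracies still matter at finite exposure. This is where the combination with JUNO studied in \cite{BR} helps, and its numerical benefit still requires simulation. Neutral-current and solar data \cite{GHMP,CSV} lie outside Eq.~(\ref{rate}) as we have used it, and are not subject to our floor.

\end{document}
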